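\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The Worst-Case Gap to the Shannon Lower Bound under a Fisher Information Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how far the quadratic rate-distortion function of a source in $\R^n$ can lie above the Shannon lower bound when the Fisher information of the source is at most $j$ per dimension. At distortion $D$, the additive Gaussian test channel bounds this gap by $\frac12\log(1+Dj)$ nats per dimension. We determine the exact worst case for every $n$, $D$ and $j$. It equals one half of the supremum of the binary divergence between $\theta$ and $\theta^2/(Dj)$ over $0<\theta<\min\{1,Dj\}$. At high resolution this is asymptotic to $c_*Dj$ with $c_*\approx0.081$, in place of the classical constant $1/2$. A white Gaussian source is the worst source if and only if $Dj$ is at least an explicit threshold, approximately $1.267$. Below the threshold, the worst case is approached by a mixture of a narrow and a wide Gaussian. We first treat sources that contain Gaussian noise, and prove a family of sharp extremal inequalities by running a heat flow on the dual variable of the rate-distortion problem. We then let the noise vanish. The same argument gives the optimal constant for approximating a density by Gaussian location mixtures in relative entropy, and an optimal lower bound on the ground state energy of a Schr\"odinger operator in terms of its smoothed Boltzmann factor.
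\end{abstract}

\section{Introduction}
The rate-distortion function of a continuous source is rarely known in closed form. It is usually replaced by the Shannon lower bound, which depends on the source only through its differential entropy. This paper determines how large the error of that replacement can be for a smooth source under mean squared error.

Shannon introduced the bound in \cite{shannon}; see also \cite{berger}. Gerrish and Schultheiss \cite{gs} showed that it is attained exactly when the source has an independent Gaussian component whose variance is the distortion level. Its asymptotic tightness at small distortion was studied by Linkov \cite{linkov}, by Binia, Zakai and Ziv \cite{bzz}, and by Linder and Zamir \cite{lz}. Koch \cite{koch} found the necessary and sufficient condition for asymptotic tightness.

A bound at a fixed distortion needs a quantitative assumption on the source. Gastpar and Sula \cite{gastpar} survey the bounds that use the variance. Marsiglietti and Kostina \cite{mk} treat log-concave sources, and Kostina \cite{kostina} bounds the loss of lattice quantizers for densities with a regular gradient. The most common measure of smoothness is the Fisher information $J(X)$. For a source $X$ in $\R^n$, the additive test channel used in \cite{lz,koch} shows that the gap at distortion $D$ is at most $h(X+\sqrt D Z)-h(X)$, where $Z$ is standard Gaussian. De Bruijn's identity and the Fisher information inequality \cite{stam,blachman} then give
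\begin{equation}\label{eq:classical}
R_X(D)-h(X)+\frac n2\log(2\pi eD)\le\frac n2\log\Big(1+\frac{DJ(X)}{n}\Big)\le\frac12DJ(X).
\end{equation}
Martinian, Wornell and Zamir \cite{mwz} use Fisher information bounds of this kind to control rate losses at medium resolution. To our knowledge, (\ref{eq:classical}) is the best available bound in terms of $J(X)$ alone, and the true worst case has not been determined. A better estimate of $h(X+\sqrt DZ)-h(X)$ cannot reduce the constant $1/2$, because $J(X)/2$ is the derivative of this difference at $D=0$.

We solve the worst-case problem exactly. Let $d(\theta\|t)=\theta\log\frac{\theta}{t}+(1-\theta)\log\frac{1-\theta}{1-t}$ be the binary divergence, and let
\begin{equation}\label{eq:psi}
\psi(y)=\frac12\sup_{0<\theta<\min\{1,y\}}d\Big(\theta\,\Big\|\,\frac{\theta^2}{y}\Big),\qquad y>0.
\end{equation}
We show that the supremum of the left side of (\ref{eq:classical}) over all sources with $J(X)\le nj$ is $n\psi(Dj)$, in every dimension. For small $y$, $\psi(y)$ is smaller than $\frac12\log(1+y)$ by a factor of about $6.18$. At $y=1$ the two values are about $0.090$ and $0.347$ nats.

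The problem is nonconvex, and its Lagrangian has two different extremizers: a narrow Gaussian, and a Gaussian whose variance tends to infinity. Every step of a sharp proof must be tight for both. We embed the problem in a one-parameter family of problems with additive noise, chosen so that the two extremizers stay tied. Along this family the optimal value is monotone under a rescaled heat flow on the dual variable, and at the far end of the family it is easy to bound.

The proof draws on several known ideas. The dual variable is that of the parametric representation of the rate-distortion function \cite{berger,csiszar}. Heat-flow monotonicity as a route to sharp Gaussian inequalities was developed in \cite{cll,bcct}. Changing the noise while preserving the optimality conditions of a Gaussian candidate is the principle of the enhanced channel of Weingarten, Steinberg and Shamai \cite{wss}. We identify maximizers by the variational argument behind Blahut's algorithm \cite{blahut}. Approximation by Gaussian location mixtures, which is our intermediate step, also appears in the work of Eldan, Lehec and Shenfeld \cite{els}, where a Wasserstein distance is controlled by the logarithmic Sobolev deficit.

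Section II gives the definitions and the dual form of the problem. Section III proves the extremal inequality for noisy sources. Section IV removes the noise and determines the worst-case gap. Section V treats high and low resolution and the application to Schr\"odinger operators, and Section VI contains final remarks.

\section{Preliminaries}
Logarithms are natural. We write $\gamma_t$ for the density of $\mathcal N(0,tI_n)$, $P_tF=\gamma_t*F$ for the heat semigroup, $\Delta$ for the Laplacian, and $\KL$ for relative entropy. The process $(B_t)$ is a standard Brownian motion in $\R^n$, independent of the vector to which it is added, and $Z=B_1$. The letter $C$ denotes finite positive constants that may change from line to line.

\begin{defi}
A \emph{source} is a random vector $X$ in $\R^n$ with a density $p$, a finite second moment, and finite Fisher information $J(X)=4\int|\nabla\sqrt p|^2$. For $D>0$, its rate-distortion function and its \emph{gap} are
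\begin{align*}
R_X(D)&=\inf\{I(X;U):\ \E|X-U|^2\le nD\},\\
G_X(D)&=R_X(D)-h(X)+\frac n2\log(2\pi eD).
\end{align*}
\end{defi}

Every source has finite differential entropy, and the Shannon lower bound states that $G_X(D)\ge0$. We use the following standard facts \cite{stam,blachman,barron}. Fisher information is convex in the density, and for every source and every $t>0$,
\begin{equation}\label{eq:debruijn}
J(X+B_t)\le J(X),\qquad h(X+B_t)-h(X)=\frac12\int_0^tJ(X+B_\tau)\,d\tau\le\frac t2J(X).
\end{equation}

Define
\[
\delta(x)=\frac12\Big(\log x+\frac1x-1\Big),\qquad x>0,
\]
so that $\KL(\gamma_\sigma\|\gamma_s)=n\delta(s/\sigma)$. The function $\delta$ is nonnegative, and it is strictly increasing on $[1,\infty)$. On that interval $\delta(x)/x$ has a unique maximizer $x_*$, which is the root $x>1$ of $\log x=2(1-1/x)$. We put
\begin{equation}\label{eq:cstar}
c_*=\frac{\delta(x_*)}{x_*}=\frac{x_*-1}{2x_*^2}.
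\end{equation}
Numerically, $x_*\approx4.9216$ and $c_*\approx0.08095$.

\begin{defi}
For $s>0$, the \emph{mixture distance} of a source is
\[
K_s(X)=\inf_\nu\KL(p\,\|\,\gamma_s*\nu),
\]
where $\nu$ ranges over all probability measures on $\R^n$.
\end{defi}

The next lemma is the classical parametric representation \cite{berger,csiszar} in this notation. A proof is included in the Appendix.

\begin{lem}\label{lem:param}
Let $X$ be a source.
\begin{enumerate}
\item The gap and the mixture distance are related by
\begin{align}
K_s(X)&=\inf_{D>0}\big[G_X(D)+n\delta(s/D)\big],\label{eq:KfromG}\\
G_X(D)&=\sup_{s>0}\big[K_s(X)-n\delta(s/D)\big].\label{eq:GfromK}
\end{align}
\item If $F\ge0$, $P_sF\le1$ everywhere and $\log F(X)$ is integrable, then $\E\log F(X)\le K_s(X)$.
\item Some $q=\gamma_s*\nu$ attains $K_s(X)$, and $F=p/q$ satisfies $P_sF\le1$ everywhere.
\end{enumerate}
\end{lem}

For example, let $X\sim\gamma_\sigma$ with $\sigma<s$, and let $F=\gamma_\sigma/\gamma_s$. Then
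\begin{equation}\label{eq:gaussF}
P_sF(y)=\exp\Big(-\frac{(s-\sigma)|y|^2}{2s^2}\Big)\le1,\qquad K_s(X)=\E\log F(X)=n\delta(s/\sigma).
\end{equation}
It will be enough to consider dual variables of the following regular form.

\begin{defi}
The class $\cF_s$ consists of the functions $f=\log(\gamma_\epsilon*m)$ such that $P_se^f\le1$ everywhere, where $\epsilon>0$ and $m$ is a nonzero finite positive measure with compact support.
\end{defi}

Such a function is the sum of $-|v|^2/(2\epsilon)$ and the logarithm of the Laplace transform of a compactly supported measure. It is therefore smooth, and
\begin{equation}\label{eq:growth}
-C(1+|v|^2)\le f(v)\le C-|v|^2/C,\qquad|\nabla f(v)|\le C(1+|v|),\qquad|\Delta f(v)|\le C.
\end{equation}
One constant $C$ works whenever $\epsilon$ and the mass of $m$ stay in a compact subset of $(0,\infty)$ and the support of $m$ stays in a fixed ball.

\section{The Extremal Inequality for Noisy Sources}
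In this section the source has the form $V=W+Z$, where $W$ is any random vector with a finite second moment. The role of the Fisher information is played by
\[
\cI(W)=I(Z;W+Z)\in[0,\infty].
\]
This equals $h(W+Z)-h(W)$ if $W$ has a density, and it is infinite otherwise. We will bound $\E f(W+Z)$ by a multiple of $\cI(W)$. We begin with the parameters for which the bound will be proved.

For $x>0$, let
\[
\ell(x)=\int_0^1\frac{dt}{1+(x-1)t}=\frac{\log x}{x-1},\qquad\ell(1)=1.
\]
The integral shows that $\ell$ is smooth and convex, that $\ell'<0$, and that $\ell(x)>1/x$ for $x>1$. The function decreases from $\infty$ to $0$. For $x\ne1$ we have $\ell'(x)=(1/x-\ell(x))/(x-1)$, and $\ell(1/x_*)=2$.

\begin{defi}\label{def:curve}
For $a>1$, let $r=r(a)$ be the solution of $\ell(r)=1+\ell(a)$, and let
\[
S(a)=\frac{a}{r(a-1)},\qquad w(a)=\frac{1-r}{a-1},\qquad u(a)=\frac1{w(a)}.
\]
\end{defi}

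The function $r$ is smooth, and it increases from $1/x_*$ to $1$ as $a$ goes from $1$ to $\infty$. A prime on $r$, $S$ or $w$ denotes the derivative in $a$.

\begin{lem}\label{lem:curve}
The parameters have the following properties.
\begin{enumerate}
\item $w'<0$ and $wS'/S=\ell(a)\,w'$.
\item $2+u-u/S=a+(1+u)/a$.
\item $1+u<a^2$.
\item As $a\to\infty$, $S\to1$. As $a\downarrow1$, $S\to\infty$ and $w/S\to2c_*$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
By definition,
\[
\frac{w'}w=-\frac{r'}{1-r}-\frac1{a-1}<0,\qquad\frac{S'}S=-\frac{r'}r-\frac1{a(a-1)}.
\]
Differentiating $\ell(r)=1+\ell(a)$ gives
\[
r'\Big(\frac{\ell(a)}{1-r}-\frac1r\Big)=\frac{1/a-\ell(a)}{a-1},
\]
which rearranges to $S'/S=\ell(a)w'/w$. This proves 1).

Since $1+u=(a-r)/(1-r)$, we have $1+u-a=r(a-1)/(1-r)$. Hence
\[
2+u-a-\frac{1+u}a=\frac{(a-1)(1+u-a)}a=\frac{r(a-1)^2}{a(1-r)}=\frac uS,
\]
which is 2).

Property 3) is equivalent to $r<a/(a+1)$. This holds because $\ell$ is decreasing and
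\[
\ell\Big(\frac a{a+1}\Big)=(a+1)\log\Big(1+\frac1a\Big)<1+\frac1a<1+\ell(a)=\ell(r).
\]
Finally, 4) follows from the limits of $r$, the identity $w/S=r(1-r)/a$, and (\ref{eq:cstar}).
\end{IEEEproof}

We next fix $f$ and optimize over $W$. The optimality condition controls three quantities through the same two numbers.

\begin{lem}\label{lem:max}
Let $f\in\cF_s$ for some $s>0$, let $w>0$, and let $u=1/w$. The supremum of
\[
\E f(W+Z)-w\,\cI(W)
\]
over all $W$ with a finite second moment is finite and attained. For a maximizer $W$, put $V=W+Z$ and $J=J(W)$. Then $0<J<\infty$, and there is a number $x\ge1$ such that
\begin{align}
\E[V\cdot\nabla f(V)]&=-wJ,\label{eq:A}\\
\E\big[\Delta f(V)+|\nabla f(V)|^2\big]&\ge w^2J\Big(x+\frac{1+u}x-2-u\Big),\label{eq:B}\\
\cI(W)&\ge\frac J2\,\ell(x).\label{eq:C}
\end{align}
\end{lem}
\begin{IEEEproof}
1) \textit{Existence}: The objective is finite for a standard Gaussian $W$, and it is bounded above. By (\ref{eq:growth}) and $\cI\ge0$, a maximizing sequence has bounded second moments. A subsequence therefore converges weakly to some $W$ with a finite second moment. The function $f$ is continuous and bounded above, and mutual information is weakly lower semicontinuous. Thus $W$ is a maximizer. Every maximizer has $\cI(W)<\infty$, so it has a density $p_W$ and finite entropy.

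2) \textit{The optimality condition}: Let $p_V$ be the density of $V$, and let $\rho_V=\nabla\log p_V$. Jensen's inequality gives $-C(1+|v|^2)\le\log p_V(v)$, and clearly $\log p_V\le0$. Moreover $\rho_V(v)=-\E[Z\mid V=v]$, so
\[
e^{|\rho_V(v)|^2/2}\le\E\big[e^{|Z|^2/2}\mid V=v\big]=\frac{(2\pi)^{-n/2}}{p_V(v)}.
\]
Hence $|\rho_V(v)|\le C(1+|v|)$. Define
\[
g=P_1(\log p_V+uf),\qquad\xi=\rho_V+u\nabla f.
\]
Then $-C(1+|v|^2)\le g(v)\le C-|v|^2/C$, and $\nabla g=P_1\xi$ has at most linear growth.

Let $\tilde W$ have finite entropy and a finite second moment. Nonnegativity of relative entropy gives $-h(\tilde W+Z)\ge\E\log p_V(\tilde W+Z)$. Therefore
\[
u\,\E f(\tilde W+Z)-\cI(\tilde W)\ge h(\tilde W)+\E g(\tilde W),
\]
with equality for $\tilde W=W$. Since $W$ maximizes the left side, it also maximizes the right side. By the Gibbs variational principle, $p_W=e^g/\int e^g$. In particular $p_W$ and $p_V$ have Gaussian upper bounds, which justifies the integrations by parts below. The score $\rho_W=\nabla\log p_W$ satisfies
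\begin{equation}\label{eq:EL}
\rho_W(W)=\E[\xi(V)\mid W].
\end{equation}
Thus $J=\E|\rho_W(W)|^2$ is finite. It is positive because $\E[W\cdot\rho_W(W)]=-n$.

For $0\le t\le1$, let $W_t=W+B_t$, let $\rho_t$ be the score of $W_t$, and let
\[
\xi_t=\E[\xi(V)\mid W,B_t]=(P_{1-t}\xi)(W_t).
\]
Differentiating the convolution $p_W*\gamma_t$ gives the usual identity $\rho_t(W_t)=\E[\rho_W(W)\mid W_t]$. Since $\xi_t$ is a function of $W_t$, (\ref{eq:EL}) yields
\begin{equation}\label{eq:pair}
\E[\rho_t(W_t)\cdot\xi_t]=\E[\rho_W(W)\cdot\xi_t]=J,\qquad0\le t\le1.
\end{equation}
We set $x=\E|\xi(V)|^2/J$. By (\ref{eq:EL}) and Jensen's inequality, $x\ge1$.

3) \textit{Proof of (\ref{eq:A})}: By (\ref{eq:EL}), the identity $\rho_V(V)=-\E[Z\mid V]$, and (\ref{eq:pair}) at $t=1$,
\[
\E[V\cdot\xi(V)]=\E[W\cdot\rho_W(W)]+\E[Z\cdot\xi(V)]=-n-J.
\]
Subtracting $\E[V\cdot\rho_V(V)]=-n$ gives $u\,\E[V\cdot\nabla f(V)]=-J$.

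4) \textit{Proof of (\ref{eq:B})}: We have $u\nabla f=\xi-\rho_V$. Integration by parts and (\ref{eq:pair}) at $t=1$ give
\begin{align*}
u\,\E\Delta f(V)&=-\E\big[\rho_V(V)\cdot(\xi-\rho_V)(V)\big]=J(V)-J,\\
u^2\,\E|\nabla f(V)|^2&=xJ-2J+J(V).
\end{align*}
Consequently,
\[
u^2\,\E\big[\Delta f(V)+|\nabla f(V)|^2\big]=(x-2-u)J+(1+u)J(V).
\]
The Cauchy--Schwarz inequality in (\ref{eq:pair}) at $t=1$ gives $J(V)\ge J/x$, and (\ref{eq:B}) follows.

5) \textit{Proof of (\ref{eq:C})}: Conditionally on $W$, expand $\xi(W+B_1)$ in Hermite polynomials of $B_1$. Conditioning on $B_t$ keeps the components of different degrees orthogonal, and it multiplies the squared norm of the component of degree $k$ by $t^k$. Thus $\E|\xi_t|^2$ is a power series in $t$ with nonnegative coefficients. It is convex on $[0,1]$, with values $J$ and $xJ$ at the endpoints, so
\[
\E|\xi_t|^2\le J\big(1+(x-1)t\big).
\]
The Cauchy--Schwarz inequality in (\ref{eq:pair}) now gives $J(W_t)\ge J/(1+(x-1)t)$. Integrating over $t$ and using (\ref{eq:debruijn}) proves (\ref{eq:C}).
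\end{IEEEproof}

These two lemmas lead to the main inequality.

\begin{thm}\label{thm:noisy}
Let $a_0>1$ and $f\in\cF_{S(a_0)}$. Every random vector $W$ in $\R^n$ with a finite second moment satisfies
\[
\E f(W+Z)\le w(a_0)\,\cI(W).
\]
\end{thm}
\begin{IEEEproof}
1) \textit{The flow}: For $a\ge a_0$, define
\begin{equation}\label{eq:eta}
\eta(a)=\frac{w'\,\ell'(a)}{w^2\big(1-(1+u)/a^2\big)}.
\end{equation}
This function is smooth, and it is positive by properties 1) and 3) of Lemma \ref{lem:curve}. Define $\lambda(a)>0$ and $\tau(a)$ by
\[
\frac{\lambda'}{\lambda}=-\frac{S'+\eta}{2S},\qquad\lambda(a_0)=1,\qquad\tau=S(a_0)-\lambda^2S.
\]
Then $\tau(a_0)=0$ and $\tau'=\lambda^2\eta$, so $\tau\ge0$. Put
\[
f_a(v)=\log\big(P_{\tau(a)}e^f\big)\big(\lambda(a)v\big).
\]
We have $f_{a_0}=f$ and
\[
\big(P_{S(a)}e^{f_a}\big)(v)=\big(P_{\tau+\lambda^2S}\,e^f\big)(\lambda v)=\big(P_{S(a_0)}e^f\big)(\lambda v)\le1.
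\]
If $e^f=\gamma_\epsilon*m$, then $e^{f_a}(v)=\lambda^{-n}\int\gamma_{(\epsilon+\tau)/\lambda^2}(v-y/\lambda)\,m(dy)$. Hence $f_a\in\cF_{S(a)}$, and (\ref{eq:growth}) holds uniformly for $a$ in a compact interval. The heat equation gives
\begin{equation}\label{eq:flow}
\partial_af_a(v)=\frac\eta2\big(\Delta f_a(v)+|\nabla f_a(v)|^2\big)-\frac{S'+\eta}{2S}\,v\cdot\nabla f_a(v).
\end{equation}

2) \textit{Regularity of the optimal value}: Let
\[
\Phi(a,W)=\E f_a(W+Z)-w(a)\,\cI(W),\qquad\Lambda(a)=\sup_W\Phi(a,W),
\]
and let $W^a$ be a maximizer, given by Lemma \ref{lem:max}. We must show that $\Lambda(a_0)\le0$.

Fix a compact interval of values of $a$. Comparison with a standard Gaussian $W$, together with (\ref{eq:growth}), shows that $\E|W^a|^2+\cI(W^a)$ is bounded on this interval. By (\ref{eq:flow}), $|\partial_af_a(v)|\le C(1+|v|^2)$ there. The functions $\Phi(\cdot,W^a)$ are therefore continuously differentiable, with a common Lipschitz constant. Their supremum over $a$ in the interval is $\Lambda$, so $\Lambda$ is locally Lipschitz. The difference $\Lambda-\Phi(\cdot,W^a)$ has a minimum at $a$. Hence, at every $a>a_0$ where $\Lambda$ is differentiable,
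\[
\Lambda'(a)=\E\big[(\partial_af_a)(W^a+Z)\big]-w'\,\cI(W^a).
\]

3) \textit{Monotonicity}: Fix such an $a$, and take $J$ and $x$ from Lemma \ref{lem:max}. Then
\begin{align*}
\Lambda'(a)&\stackrel{\mathrm{(i)}}{\ge}\frac J2\Big\{\eta w^2\Big(x+\frac{1+u}x-2-u\Big)+\frac{w(S'+\eta)}S-w'\ell(x)\Big\}\\
&\stackrel{\mathrm{(ii)}}{=}\frac J2\Big\{\eta w^2\Big(x+\frac{1+u}x-a-\frac{1+u}a\Big)-w'\big(\ell(x)-\ell(a)\big)\Big\}.
\end{align*}
Step (i) uses (\ref{eq:flow}) and (\ref{eq:A})--(\ref{eq:C}), together with $\eta>0$ and $w'<0$. Step (ii) uses $w\eta/S=\eta w^2u/S$ and properties 1) and 2) of Lemma \ref{lem:curve}.

The last expression in braces is a convex function of $x>0$. It vanishes at $x=a$, and by (\ref{eq:eta}) so does its derivative. It is therefore nonnegative for every $x>0$. Thus $\Lambda'\ge0$ almost everywhere, and $\Lambda$ is nondecreasing.

4) \textit{The limit $a\to\infty$}: For every $y\in\R^n$, the Gibbs variational principle gives
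\[
\E f_a(y+Z)\le\log\big(P_{S(a)}e^{f_a}\big)(y)+\KL(\gamma_1\|\gamma_{S(a)})\le n\delta(S(a)).
\]
Since $\cI\ge0$, we obtain $\Lambda(a_0)\le\Lambda(a)\le n\delta(S(a))$. The right side tends to $0$ because $S(a)\to1$.
\end{IEEEproof}

\begin{rem}
Theorem \ref{thm:noisy} is sharp for every value $a$ of the parameter. Take $W\sim\gamma_{1/(a-1)}$, so that $W+Z\sim\gamma_{rS}$, and take $f=\log(\gamma_{rS}/\gamma_S)$. By (\ref{eq:gaussF}), $f\in\cF_S$ and
\[
\E f(W+Z)=n\delta(1/r)=\frac n2(1-r)\big(\ell(r)-1\big)=\frac n2\,w\log a=w\,\cI(W).
\]
This equality is the reason for the equation in Definition \ref{def:curve}.
\end{rem}

\section{The Worst-Case Gap for General Sources}
We now let the noise vanish. This gives a sharp bound on the mixture distance, which Lemma \ref{lem:param} turns into a bound on the gap. We then construct sources that approach the bound.

\subsection{Approximation by Gaussian Mixtures and the Upper Bound}
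Define the continuous increasing function
\[
\varphi(z)=\begin{cases}c_*z,&0\le z\le x_*,\\ \delta(z),&z\ge x_*.\end{cases}
\]

\begin{thm}\label{thm:mixture}
For every source $X$ in $\R^n$ and every $s>0$,
\[
K_s(X)\le n\,\varphi\Big(\frac{sJ(X)}n\Big)\le c_*\,s\,J(X).
\]
The first inequality is an equality for $X\sim\gamma_\sigma$ with $\sigma\le s/x_*$. Both are equalities when $\sigma=s/x_*$.
\end{thm}
\begin{IEEEproof}
The second inequality follows from the definition of $c_*$, and the equality cases follow from (\ref{eq:gaussF}). We prove the first inequality in three steps.

1) \textit{Removing the noise}: Let $f\in\cF_s$, let $a>1$, and put $t=s/S(a)$. The function $v\mapsto f(\sqrt t\,v)$ belongs to $\cF_{S(a)}$. Apply Theorem \ref{thm:noisy} to this function with $W=X/\sqrt t$, and use (\ref{eq:debruijn}):
\[
\E f(X+\sqrt t\,Z)\le w(a)\big[h(X+\sqrt t\,Z)-h(X)\big]\le\frac{w(a)}{2S(a)}\,sJ(X).
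\]
Let $a\downarrow1$. By Lemma \ref{lem:curve}, $t\to0$ and $w/(2S)\to c_*$. Dominated convergence, justified by (\ref{eq:growth}), gives
\begin{equation}\label{eq:dual}
\E f(X)\le c_*\,sJ(X)\qquad\text{for every }f\in\cF_s\text{ and every source }X.
\end{equation}

2) \textit{Passing to the optimal dual variable}: Take $q$ and $F=p/q$ from Lemma \ref{lem:param}. Since $q$ is positive and continuous, $F$ is locally integrable. Fix $\epsilon>0$, and let $X_\epsilon=X+B_\epsilon$, with density $p_\epsilon$. For all large $M$, the function $f_M=\log P_\epsilon(F\mathbf 1_{\{|\cdot|\le M\}})$ belongs to $\cF_s$, because $P_se^{f_M}\le P_\epsilon P_sF\le1$. Apply (\ref{eq:dual}) to $f_M$ and $X_\epsilon$, and let $M\to\infty$. By monotone convergence and (\ref{eq:debruijn}),
\[
\E\log(P_\epsilon F)(X_\epsilon)\le c_*\,sJ(X).
\]
On the other hand, $(P_\epsilon F)(y)=p_\epsilon(y)\,\E[1/q(X)\mid X_\epsilon=y]$. Jensen's inequality and (\ref{eq:debruijn}) give
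\[
\E\log(P_\epsilon F)(X_\epsilon)\ge-h(X_\epsilon)-\E\log q(X)=K_s(X)-\big[h(X_\epsilon)-h(X)\big]\ge K_s(X)-\frac\epsilon2J(X).
\]
Letting $\epsilon\to0$, we obtain $K_s(X)\le c_*sJ(X)$ for every $s>0$. This proves the theorem when $z=sJ(X)/n$ is at most $x_*$.

3) \textit{The case $z>x_*$}: Let $s_0=x_*n/J(X)<s$. By step 2), $K_{s_0}(X)\le n\delta(x_*)$. By (\ref{eq:KfromG}), there are $D_k>0$ such that
\[
G_X(D_k)+n\delta(s_0/D_k)\to K_{s_0}(X).
\]
Since $G_X\ge0$ and $\delta$ is strictly increasing on $[1,\infty)$, we have $\liminf_kD_k\ge s_0/x_*=s/z$. Using (\ref{eq:KfromG}) again,
\[
K_s(X)\le G_X(D_k)+n\delta(s_0/D_k)+\frac n2\Big[\log\frac s{s_0}-D_k\Big(\frac1{s_0}-\frac1s\Big)\Big].
\]
Letting $k\to\infty$ gives
\[
K_s(X)\le n\delta(x_*)+\frac n2\Big[\log\frac z{x_*}-\frac1{x_*}+\frac1z\Big]=n\delta(z).
\]
\end{IEEEproof}

\begin{thm}\label{thm:upper}
If $X$ is a source in $\R^n$ with $J(X)\le nj$, then $G_X(D)\le n\psi(Dj)$ for every $D>0$, where $\psi$ is given by (\ref{eq:psi}).
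\end{thm}
\begin{IEEEproof}
Let $y=Dj$, and write $s=xD$ in (\ref{eq:GfromK}). By Theorem \ref{thm:mixture}, it suffices to show that $\varphi(xy)-\delta(x)\le\psi(y)$ for every $x>0$. Fix $x$, and put
\[
\theta=\min\{1,xy/x_*\},\qquad t=\theta^2/y.
\]
Then $xy/\theta\ge x_*$ and $\varphi(xy)=\theta\,\delta(xy/\theta)$. Expanding $\delta$ gives
\begin{equation}\label{eq:expand}
\varphi(xy)-\delta(x)=\frac12\Big[\theta\log\frac\theta t+(1-\theta)(1-\log x)-\frac{1-t}x\Big].
\end{equation}
There are three cases.

If $\theta\ge y$, then $1<xy/\theta\le x$. Hence $\theta\,\delta(xy/\theta)\le\delta(x)$, and the left side of (\ref{eq:expand}) is at most $0\le\psi(y)$.

If $\theta<\min\{1,y\}$, then $t<\theta<1$. With $\theta$ and $t$ held fixed, the right side of (\ref{eq:expand}) is largest at $x=(1-t)/(1-\theta)$. Its value there is $\frac12d(\theta\|t)\le\psi(y)$.

If $\theta=1<y$, then $t=1/y<1$, and the right side of (\ref{eq:expand}) is at most $\frac12\log y$. This is the limit of $\frac12d(\vartheta\|\vartheta^2/y)$ as $\vartheta\uparrow1$, so it is at most $\psi(y)$.
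\end{IEEEproof}

\subsection{Converse Proof}
The following theorem is our main result.

\begin{thm}\label{thm:main}
For every $n\ge1$, $D>0$ and $j>0$,
\[
\sup_{X:\ J(X)\le nj}\Big[R_X(D)-h(X)+\frac n2\log(2\pi eD)\Big]=n\,\psi(Dj),
\]
where the supremum is over all sources in $\R^n$ that satisfy the constraint.
\end{thm}
\begin{IEEEproof}
Theorem \ref{thm:upper} gives the upper bound. For the lower bound, fix $0<\theta<\min\{1,Dj\}$. For large $T$, define $\sigma$ by
\[
\frac\theta\sigma+\frac{1-\theta}T=j.
\]
As $T\to\infty$, $\sigma\to\theta/j<D$, so we may assume $\sigma<D<T$. Let $A\in\{0,1\}$ equal $1$ with probability $\theta$. Let $X$ have law $\mathcal N(0,\sigma I_n)$ given $A=1$, and law $\mathcal N(Le_1,TI_n)$ given $A=0$. Here $e_1$ is the first coordinate vector and $L>0$. Convexity of Fisher information gives $J(X)\le nj$.

Let $U$ be generated from $X$ by any test channel with $\E|X-U|^2\le nD$ and $I(X;U)<\infty$. Then
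\[
\E\big|U-\E[X\mid A]\big|^2\le2n(D+T).
\]
Comparing the first coordinate of $U$ with $L/2$ therefore identifies $A$ with error probability at most $8n(D+T)/L^2$. By Fano's inequality, $H(A\mid U)\le\epsilon_L$, where $\epsilon_L$ does not depend on the test channel and tends to $0$ as $L\to\infty$.

Let $nD_i=\E[|X-U|^2\mid A=i]$ for $i=0,1$, and let $\bar D_1=\min\{D_1,\sigma\}$. The Markov chain $A\to X\to U$ and the Gaussian rate-distortion function give
\[
I(X;U)=I(A;U)+I(X;U\mid A)\ge H(A)-\epsilon_L+\frac n2\Big[\theta\log\frac\sigma{\bar D_1}+(1-\theta)\log\frac T{D_0}\Big].
\]
Also $h(X)\le H(A)+h(X\mid A)$. Hence
\[
I(X;U)-h(X)+\frac n2\log(2\pi eD)\ge\frac n2\Big[\theta\log\frac D{\bar D_1}+(1-\theta)\log\frac D{D_0}\Big]-\epsilon_L.
\]
Put $t=\theta\bar D_1/D$. The distortion constraint gives $(1-\theta)D_0/D\le1-t$, so the last bracket is at least $d(\theta\|t)$. Moreover $t\le\theta\sigma/D<\theta$, and $d(\theta\|\cdot)$ is decreasing on $(0,\theta]$. Taking the infimum over test channels, we obtain
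\[
G_X(D)\ge\frac n2\,d\Big(\theta\,\Big\|\,\frac{\theta\sigma}D\Big)-\epsilon_L.
\]
Let $L\to\infty$ and then $T\to\infty$, so that $\theta\sigma/D\to\theta^2/(Dj)$. Taking the supremum over $\theta$ completes the proof.
\end{IEEEproof}

\begin{rem}
The sources in this proof depend on $D$. Theorem \ref{thm:main} gives the best guarantee that holds uniformly over the class. For one fixed source, the gap may vanish faster as $D\to0$.
\end{rem}

\section{Special Cases and an Application}
\subsection{High and Low Resolution}
The function $\psi$ has a simple form at both ends of its range. Let
\[
y_0=\sup_{0<\theta<1}\Big[\theta^2+(1-\theta)\,\theta^{-\theta/(1-\theta)}\Big].
\]
The choice $\theta=1/2$ shows that $y_0\ge5/4$. Numerically, $y_0\approx1.267$.

\begin{coro}\label{cor:ends}
For $0<y<1$,
\begin{equation}\label{eq:high}
c_*y\le\psi(y)\le c_*y+\frac{y^2}{32(1-y)}.
\end{equation}
Moreover, $\psi(y)=\frac12\log y$ if $y\ge y_0$, and $\psi(y)>\max\{0,\frac12\log y\}$ if $y<y_0$.
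\end{coro}
\begin{IEEEproof}
Let $y<1$. In (\ref{eq:psi}), write $\theta=y/x$ with $x>1$, and $t=\theta^2/y=y/x^2$. The inequalities $1-1/z\le\log z\le z-1$ give
\[
t-\theta\le(1-\theta)\log\frac{1-\theta}{1-t}\le t-\theta+\frac{(\theta-t)^2}{1-t}.
\]
We also have $\theta\log(\theta/t)+t-\theta=2y\,\delta(x)/x$, as well as $0<\theta-t\le y/4$ and $t<y$. Taking the supremum over $x>1$ proves (\ref{eq:high}).

Since $\theta^2/y\ne\theta$ in (\ref{eq:psi}), $\psi$ is strictly positive. This settles the last claim for $y\le1$. For $y>1$,
\[
d(\theta\|\theta^2/y)-\log y=-\theta\log\theta+(1-\theta)\log\frac{1-\theta}{y-\theta^2}.
\]
This expression tends to $0$ as $\theta\uparrow1$. It is nonpositive for all $\theta\in(0,1)$ if and only if $y\ge y_0$.
\end{IEEEproof}

The white Gaussian source with Fisher information $nj$ has variance $1/j$, and its gap is $\frac n2\max\{0,\log(Dj)\}$. By Corollary \ref{cor:ends}, it attains the supremum in Theorem \ref{thm:main} if and only if $Dj\ge y_0$. In this range the bound can be written with the entropy power $N(X)=e^{2h(X)/n}/(2\pi e)$. Every source satisfies
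\[
R_X(D)\le\frac n2\log\frac{N(X)J(X)}n\qquad\text{for }D\ge\frac{y_0\,n}{J(X)}.
\]
The right side is the logarithmic deficit in Stam's inequality $N(X)J(X)\ge n$ \cite{stam}.

\subsection{The Ground State Energy of a Schr\"odinger Operator}
For a real, locally integrable potential $Q$ on $\R^n$, let
\[
E_0(Q)=\inf\Big\{\int\big(|\nabla\phi|^2+Q\phi^2\big):\ \phi\in C_c^\infty(\R^n;\R),\ \int\phi^2=1\Big\}.
\]
Given $\kappa>0$, consider the bound
\begin{equation}\label{eq:schr}
E_0(Q)\ge-\frac1\beta\log\sup_{y\in\R^n}\big(e^{\kappa\beta\Delta}e^{-\beta Q}\big)(y),\qquad\beta>0,
\end{equation}
where $e^{t\Delta}=P_{2t}$. It becomes stronger as $\kappa$ increases, since further smoothing cannot increase a supremum. For $\kappa=1$ and bounded $Q$, it follows from Segal's lemma \cite[Theorem X.57]{rs} and the Schur test. Sharp bounds in terms of $\int e^{-\beta Q}$ are known for confining potentials; see Frank \cite{frank}. The bound (\ref{eq:schr}) uses only local averages, so it also applies to potentials that are not confining, such as periodic ones.

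\begin{coro}
In every dimension, (\ref{eq:schr}) holds for all $Q$ and all $\beta>0$ if and only if $\kappa\le1/(8c_*)\approx1.544$.
\end{coro}
\begin{IEEEproof}
Let $\kappa=1/(8c_*)$ and $s=2\kappa\beta$, so that $4c_*s=\beta$. Let $M=\sup P_se^{-\beta Q}$, which we may assume to be finite. For an admissible $\phi$, let $X$ have density $\phi^2$. Then $J(X)=4\int|\nabla\phi|^2$. Part 2) of Lemma \ref{lem:param}, applied to $F=e^{-\beta Q}/M$, and Theorem \ref{thm:mixture} give
\[
-\beta\int Q\phi^2-\log M\le K_s(X)\le\beta\int|\nabla\phi|^2.
\]
This proves (\ref{eq:schr}) for this $\kappa$, and hence for all smaller ones.

For the converse, keep the same $s$, let $\sigma=s/x_*$, and define $Q$ by $e^{-\beta Q}=\gamma_\sigma/\gamma_s$. This is a harmonic potential plus a constant. For $\phi=\sqrt{\gamma_\sigma}$,
\[
\beta\int\big(|\nabla\phi|^2+Q\phi^2\big)=nc_*x_*-n\delta(x_*)=0.
\]
Cutting off $\phi$ shows that $E_0(Q)\le0$. By (\ref{eq:gaussF}), $P_se^{-\beta Q}$ is a nonconstant Gaussian function with supremum $1$. Any further smoothing makes the supremum smaller than $1$. For $\kappa>1/(8c_*)$, the right side of (\ref{eq:schr}) is therefore positive, and the bound fails.
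\end{IEEEproof}

\section{Conclusion}
We determined the largest gap between the quadratic rate-distortion function and the Shannon lower bound under a Fisher information constraint, for every dimension and every distortion. At high resolution, the classical constant $1/2$ is replaced by the optimal constant $c_*\approx0.081$. The white Gaussian source is the worst one exactly when $Dj\ge y_0$, and two-component Gaussian mixtures approach the worst case at all other distortions. The proof rests on a family of sharp inequalities for noisy sources, linked by a heat flow on the dual variable. It also gives the optimal constants for Gaussian mixture approximation and for the ground state bound (\ref{eq:schr}). Since the argument works with the dual problem, it does not give an explicit test channel that meets the bound for every source.

\appendix[Proof of Lemma \ref{lem:param}]
1) Let $L_s=\inf_U\big[I(X;U)+\E|X-U|^2/(2s)\big]$. Write $I(X;U)=\inf_\nu\E\,\KL(P_{U|X}\|\nu)$, and minimize over the test channel first. The Gibbs variational principle gives
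\[
L_s=\inf_\nu\E\Big[-\log\int e^{-|X-y|^2/(2s)}\nu(dy)\Big]=h(X)+K_s(X)-\frac n2\log(2\pi s).
\]
We also have $L_s=\inf_{D>0}[R_X(D)+nD/(2s)]$. Comparing the two expressions proves (\ref{eq:KfromG}).

The function $R_X$ is finite, convex and nonincreasing on $(0,\infty)$, and it vanishes for large $D$. If $R_X(D)>0$, it has a supporting line at $D$ with a negative slope $-n/(2s)$, and then $R_X(D)=L_s-nD/(2s)$. If $R_X(D)=0$, then $-nD/(2s)\le L_s-nD/(2s)\le0$ for every $s$. In both cases $R_X(D)=\sup_{s>0}[L_s-nD/(2s)]$, which is (\ref{eq:GfromK}).

2) For every $q=\gamma_s*\nu$ with $\KL(p\|q)<\infty$, Jensen's inequality gives
\[
\E\log F(X)-\KL(p\|q)=\E\log\frac{F(X)q(X)}{p(X)}\le\log\int Fq=\log\int P_sF\,d\nu\le0.
\]

3) A point mass shows that $K_s(X)<\infty$. Take a minimizing sequence $\nu_k$ that converges vaguely to a measure $\nu$ of mass at most $1$. The densities $\gamma_s*\nu_k$ are uniformly bounded and converge pointwise to $q=\gamma_s*\nu$. By Fatou's lemma, $-\E\log q(X)\le h(X)+K_s(X)$. In particular $\nu\ne0$. If its mass were less than $1$, normalizing it would give a value below $K_s(X)$. Thus $\nu$ is a probability measure and is optimal.

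Fix $y\in\R^n$, and let $T=\gamma_s(X-y)/q(X)$. Mixing $\nu$ with a point mass at $y$ of weight $\epsilon\in(0,1/2]$ cannot lower the objective, so
\[
\frac1\epsilon\,\E\log(1-\epsilon+\epsilon T)\le0.
\]
The variable $\epsilon^{-1}\log(1-\epsilon+\epsilon T)$ is at least $-2$, and it tends to $T-1$ as $\epsilon\to0$. Fatou's lemma gives $P_sF(y)=\E T\le1$.

\end{document}
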